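\documentclass[letterpaper,abstract=true]{scrartcl}
\usepackage[margin=2.5cm,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\renewcommand*{\thehyp}{\Alph{hyp}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Af}{\mathfrak A}
\newcommand{\CAR}{\mathrm{CAR}}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Def}{\mathcal D}
\newcommand{\po}{\mathsf p}
\newcommand{\ii}{\mathsf i}
\newcommand{\dd}{\mathsf d}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
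\newcommand{\kb}[2]{\lvert#1\rangle\langle#2\rvert}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A Short Proof of the Discontinuity of Continuum Fermion Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Siebert recently proved that pair interactions between fermions in $\R^d$
destroy the pointwise-norm continuity of the dynamics, even on the
gauge-invariant CAR algebra. We give a short proof that uses only the equation
of motion for finite-rank one-particle observables, the Pauli principle and
conservation of energy. It needs fewer hypotheses and gives a lower bound at
all small nonzero times. As a consequence, the CAR algebra is invariant for at
most countably many times.
\end{abstract}

\section{Introduction}

A group $(\tau_t)_{t\in\R}$ of $*$-automorphisms of a $C^*$-algebra $\Af$ is
called pointwise-norm continuous if
\begin{equation}\label{eq:cont}
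  \lim_{t\to0}\norm{\tau_t(A)-A}=0\qquad\text{for every }A\in\Af .
\end{equation}
Much of the algebraic theory of equilibrium states takes this property as its
starting point \cite{BR}. Free fermions have it on the CAR algebra, because
their dynamics maps $a^*(f)$ to $a^*(e^{\ii th}f)$ and $f\mapsto a^*(f)$ is an
isometry.

For interacting fermions in the continuum, \eqref{eq:cont} was long expected to
fail, since a bounded region can hold any number of particles and these exert
an arbitrarily large force on a further one \cite[Sec.~6.3]{BR}. Positive
results have therefore changed the question in some way. One can impose an
ultraviolet cutoff on the interaction \cite{NT,GNRS,HLS}. One can enlarge the
algebra and ask for continuity in each particle sector, as was done in
\cite{S24} following Buchholz's work on bosons \cite{Bu}. One can also restrict
the states, as in the recent one-dimensional Lieb--Robinson bound of \cite{LLS}.

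The expected failure was proved by Siebert \cite[Theorem~2.4]{S26} for
Hamiltonians
\begin{equation}\label{eq:Hn}
  H_n=\sum_{j=1}^n\bigl(\omega(\po_j)+U(x_j)\bigr)+\sum_{i\neq j}W(x_i-x_j).
\end{equation}
He packs $n$ particles into a small cube and chooses two modes $f_1,f_2$ on
which this cluster creates different potentials. After a time of order $1/n$
the modes have acquired a relative phase of order one. To detect it, he
approximates the many-body wave function in norm, which requires that, with
high probability, \emph{no} particle leaves the cluster. The proof combines a
quadratic leakage estimate based on smooth cutoffs, a localized bound on the
antisymmetrization map, a Duhamel comparison with a distinguishable particle,
Sobolev bounds on the one-particle evolution, and a truncation of $W$
\cite[Lemmas~3.2--3.4]{S26}.

In this note we show that these steps can be avoided. We keep Siebert's
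cluster and his idea of a relative phase, but follow only the four
expectations of $a^*(f_j)a(f_k)$. By the Pauli principle, each cluster particle
contributes a bounded amount to their time derivatives, wherever it is. It is
then enough to know that \emph{most} particles stay in the cluster, and this
follows from the Cauchy--Schwarz inequality. The argument also removes three
assumptions of \cite{S26}: a commutator estimate for $\omega$, a local
propagation estimate, and the existence of continuity points of $W$.

The tools come from the mean-field theory of fermions. Our equation of motion
is the first equation of the BBGKY hierarchy, which is combined with the Pauli
principle in \cite{BGGM}. The trace-norm form \eqref{eq:pauli} of that
principle is standard, see e.g.\ \cite{BPS}. Counting the particles outside a
set of orbitals is Pickl's method \cite{P}; its fermionic version, including
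the use of the Pauli principle with one variable held fixed, is found in
\cite{PP}. No result of these papers or of \cite{S26} is assumed in the proofs.

Section~\ref{sec:setup} gives the setting and the results, and
Section~\ref{sec:proofs} the proofs.

\section{Setup and Main Results}\label{sec:setup}

\subsection{Fock space and the CAR algebra}

Let $\fh=L^2(\R^d)$ with $d\ge1$. Inner products are linear in the second
argument. On $\mathcal F=\bigoplus_{n\ge0}\bigwedge^n\fh$ we have the creation
and annihilation operators $a^*(f)$ and $a(f)$, both of norm $\norm f$. They
generate the $C^*$-algebra $\Af_{\CAR}$, which is separable because $\fh$ is.
Its elements that conserve the particle number form the gauge-invariant
subalgebra $\Af^0_{\CAR}$. For an operator $T$ on $\fh$ we write $T_j$ for its
action on the $j$-th variable. Then
\begin{equation}\label{eq:second}
  a^*(u)a(v)=\sum_{j=1}^n\bigl(\kb uv\bigr)_j
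  \qquad\text{on }\bigwedge\nolimits^n\fh .
\end{equation}
We abbreviate $n_f=a^*(f)a(f)$.

\subsection{The Hamiltonian and assumptions}

Let $\po=-\ii\nabla$.

\begin{hyp}[Dispersion relation]\label{hyp:omega}
The function $\omega$ is measurable, and
$0\le\omega(p)\le C_\omega(1+\abs p^2)^{d/2}$ on $\R^d$ for some constant
$C_\omega$.
\end{hyp}

\begin{hyp}[Pair potential]\label{hyp:W}
The function $W\in L^2(\R^d)+L^\infty(\R^d)$ is real, even and bounded below.
\end{hyp}

\begin{hyp}[External potential]\label{hyp:U}
The function $U\in L^1_{\mathrm{loc}}(\R^d)$ is real, and for some
$0\le\alpha<1$ and $\beta\ge0$ its negative part obeys
$\int U_-\abs u^2\le\alpha\norm{\omega(\po)^{1/2}u}^2+\beta\norm u^2$ for all
$u\in C_c^\infty(\R^d)$.
\end{hyp}

The form sum $h=\omega(\po)+U$ is then self-adjoint and bounded below. Its form
domain $\Def(\omega(\po)^{1/2})\cap\Def(U_+^{1/2})$ contains
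$C_c^\infty(\R^d)$. As in \cite{S26}, we understand \eqref{eq:Hn} as the form
sum $\sum_jh_j+\sum_{i\ne j}W(x_i-x_j)$ on $\bigwedge^n\fh$. Its closed form
$\Ec_n$ is defined on the functions for which every term has finite
expectation. The dynamics is
\[
  \tau_t(A)=e^{\ii t\mathbf H}Ae^{-\ii t\mathbf H},
  \qquad \mathbf H=\bigoplus_{n\ge0}H_n .
\]

\subsection{Main results}

Fix a representative of $W$, and call $z\in\R^d$ a \emph{Lebesgue point} if
\[
  \lim_{r\downarrow0}r^{-d}\int_{B_r(z)}\abs{W(x)-W(z)}^2\,\dd x=0 .
\]
Every continuity point is a Lebesgue point. By Lebesgue's differentiation
theorem, so is almost every point. Hence the points $z_1,z_2$ below exist
unless $W$ is constant almost everywhere.

\begin{thm}[Discontinuity]\label{thm:main}
Assume Hypotheses~\ref{hyp:omega}--\ref{hyp:U}. Let $z_1,z_2\neq0$ be Lebesgue
points with $W(z_1)\ne W(z_2)$, let $y_0\in\R^d$, and let $\Omega$ be an open
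set containing $y_0+z_1$ and $y_0+z_2$. Then there are orthonormal
$f_1,f_2\in C_c^\infty(\Omega)$ such that, with $g=(f_1+\ii f_2)/\sqrt2$,
\[
  \liminf_{t\to0,\ t\neq0}\norm{\tau_t(A)-A}>0
  \qquad\text{for each }A\in\{a^*(f_1)a(f_2),\ n_g,\ a^*(g)\}.
\]
\end{thm}

\begin{rem}
This contains \cite[Theorem~2.4]{S26}. Hypotheses A--C of that paper imply
ours, its points $z_j$ are continuity points, and we may take for $\Omega$ the
set $\Omega_U$ of its Hypothesis~D. The conclusion there is the lower bound
along a sequence $t_n=\theta/n$ for the first observable, and along a
subsequence for observables of the other two types. Here every $\theta>0$
works and no subsequence is needed.
\end{rem}

Since the bound holds at all small nonzero times, ``almost every $t$'' in
\cite[Corollary~2.5]{S26} can be improved as well.

\begin{cor}[Non-invariance]\label{cor:main}
For each $A$ in Theorem~\ref{thm:main}, the set of $t\in\R$ with
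$\tau_t(A)\in\Af_{\CAR}$ is at most countable. In particular, outside a
countable set of times, $\tau_t$ preserves neither $\Af_{\CAR}$ nor
$\Af^0_{\CAR}$.
\end{cor}

\section{Proofs}\label{sec:proofs}

We derive the equation of motion for a finite-rank one-particle operator $T$
and use it twice. When $T$ is the projection onto the initially occupied
orbitals, it shows that most particles stay in the cluster. When
$T=\kb{f_j}{f_k}$, it becomes a scalar linear differential equation with a
small error, whose solution exhibits the relative phase.

Adding constants to $U$ and $W$ changes each $H_n$ by a scalar. This does not
affect the evolution of gauge-invariant observables, so until the last step of
the proof of the theorem we assume
\[
  h\ge0,\qquad W\ge0 .
\]
Constants $C$ may change from line to line, but are independent of $n$, $t$
and $y$.

\subsection{The Pauli bound and the equation of motion}

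For a finite-rank operator $S$ on $\fh$ with trace norm
$\norm S_{\mathrm{tr}}$,
\begin{equation}\label{eq:pauli}
  n\,\abs{\ip{\Phi,S_1\Phi}}\le\norm S_{\mathrm{tr}}\norm\Phi^2,
  \qquad\Phi\in\bigwedge\nolimits^n\fh .
\end{equation}
Indeed, for $S=\kb uv$ the left-hand side is $\abs{\ip{a(u)\Phi,a(v)\Phi}}$ by
\eqref{eq:second}, and the singular value decomposition gives the general
case. From now on $n\ge2$. We also apply \eqref{eq:pauli} with the last
variable held fixed, that is, to
\[
  \Phi^y:=\Phi(\,\cdot\,,\dots,\,\cdot\,,y)\in\bigwedge\nolimits^{n-1}\fh,
  \qquad\text{for which}\quad\int\norm{\Phi^y}^2\,\dd y=\norm\Phi^2 .
\]
Let $W^y$ be multiplication by $W(\,\cdot-y)$. Hypothesis~\ref{hyp:W} gives
\begin{equation}\label{eq:Wy}
  \sup_y\norm{W^yu}<\infty,\qquad u\in C_c^\infty(\R^d).
\end{equation}

The terms of the energy that involve the first particle make up the
nonnegative form
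\[
  \Kc(\Phi,\Phi')=\ip{h_1^{1/2}\Phi,h_1^{1/2}\Phi'}
  +2\sum_{j=2}^n\int_{\R^{dn}}W(x_1-x_j)\,\overline\Phi\,\Phi',
  \qquad \Kc[\Phi]=\Kc(\Phi,\Phi).
\]
If $\Phi,\Phi'$ are antisymmetric in $x_2,\dots,x_n$, the sum is $n-1$ times
its last term. For fully antisymmetric $\Phi$, counting terms gives
\begin{equation}\label{eq:EK}
  \Ec_n[\Phi]\le n\Kc[\Phi]\le2\Ec_n[\Phi].
\end{equation}
Given $\Psi\in\Def(\Ec_n)$, we write $\Psi_t=e^{-\ii tH_n}\Psi$ and
$\ip X_t=\ip{\Psi_t,X\Psi_t}$.

\begin{lem}[Equation of motion]\label{lem:motion}
Let $\Psi\in\Def(\Ec_n)$, and let $T$ be a finite sum of operators $\kb uv$
with $u,v\in C_c^\infty(\R^d)$. Then $t\mapsto\ip{T_1}_t$ is continuously
differentiable and
\begin{equation}\label{eq:motion}
  \frac{\dd}{\dd t}\ip{T_1}_t
  =\ii\,\Kc(\Psi_t,T_1\Psi_t)-\ii\,\Kc(T_1^*\Psi_t,\Psi_t).
\end{equation}
\end{lem}

\begin{proof}
Extend $\Ec_n$ by the same formula to functions without symmetry. Then
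$\Ec_n=\Kc+\Ec'$, where $\Ec'$ is the form of a nonnegative operator that acts
only on $x_2,\dots,x_n$ and hence commutes with $T_1$. Moreover,
\[
  \Kc[T_1\Phi]\le
  \Bigl(\norm{h^{1/2}T}^2+2n\sup_y\norm{T^*W^yT}\Bigr)\norm\Phi^2,
\]
and the supremum is finite by \eqref{eq:Wy}. So $T_1$ is bounded in the form
norm of $\Ec_n$. The same then holds for $X=\frac1n\sum_jT_j$ and for $X^*$,
which both preserve antisymmetry. By the spectral theorem, $t\mapsto\Psi_t$ is
continuous in $\Def(\Ec_n)$ and differentiable in its dual, with derivative
$-\ii H_n\Psi_t$. The product rule therefore gives
\[
  \frac{\dd}{\dd t}\ip X_t
  =\ii\,\Ec_n(\Psi_t,X\Psi_t)-\ii\,\Ec_n(X^*\Psi_t,\Psi_t),
\]
which is continuous in $t$. By permutation symmetry we may replace $X$ by
$T_1$ on both sides. The two $\Ec'$ terms then cancel.
\end{proof}

\subsection{The cluster}

The orbitals $\varphi_1,\dots,\varphi_{n-1}$ below are chosen as in
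\cite[Lemma~3.1]{S26}.

\begin{lem}[Most particles stay]\label{lem:cluster}
Let $Q$ be an open cube, and let $\varphi_0\in C_c^\infty(\R^d)$ be normalized
and vanish on $Q$. For every $n\ge2$ there are orthonormal
$\varphi_1,\dots,\varphi_{n-1}\in C_c^\infty(Q)$ such that the normalized
Slater determinant $\Psi$ of $\varphi_0,\dots,\varphi_{n-1}$ lies in
$\Def(\Ec_n)$ and satisfies
\begin{equation}\label{eq:cluster}
  \Kc[\Psi_t]\le Cn,\qquad
  \int_{Q^c}\norm{\Psi_t^y}^2\,\dd y\le Cn\abs t+\frac1n,
  \qquad t\in\R .
\end{equation}
\end{lem}

\begin{proof}
Fix a normalized $\varphi\in C_c^\infty(Q)$ and let $m=\lceil n^{1/d}\rceil$.
Cut $Q$ into $m^d$ equal cubes, and let $\varphi_1,\dots,\varphi_{n-1}$ be
translates of $m^{d/2}\varphi(m\,\cdot)$ supported in different ones. By
Hypothesis~\ref{hyp:omega}, each has kinetic energy
$\int\omega(mp)\abs{\widehat\varphi(p)}^2\,\dd p\le Cm^d\le Cn$. The density
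$\rho=\sum_{\ell=0}^{n-1}\abs{\varphi_\ell}^2$ is at most $Cn$ and is supported
in a fixed compact set. Hence the projection
$P=\sum_{\ell=0}^{n-1}\kb{\varphi_\ell}{\varphi_\ell}$ satisfies
\[
  \Tr(PhP)\le Cn^2+\int\abs U\rho\le Cn^2,
  \qquad \Tr(PW^yP)=\int W^y\rho\le Cn,
\]
where $PhP$ means $(h^{1/2}P)^*h^{1/2}P$. Both operators are nonnegative. For
every normalized $\Phi\in\bigwedge^n\fh$, the Pauli bound \eqref{eq:pauli} for
$\Phi$ and for $\Phi^y$ now gives
\begin{equation}\label{eq:KP}
  \Kc[P_1\Phi]=\ip{\Phi,(PhP)_1\Phi}
  +2(n-1)\int\ip{\Phi^y,(PW^yP)_1\Phi^y}\,\dd y\le Cn .
\end{equation}
Since $P_1\Psi=\Psi$, we get $\Kc[\Psi]\le Cn$. By \eqref{eq:EK} and
conservation of energy, $\Psi\in\Def(\Ec_n)$ and
$\Kc[\Psi_t]\le2\Kc[\Psi]\le Cn$.

Next, \eqref{eq:motion}, the Cauchy--Schwarz inequality for $\Kc$ and
\eqref{eq:KP} yield
\[
  \Bigl|\frac{\dd}{\dd t}\ip{P_1}_t\Bigr|
  \le2\,\Kc[\Psi_t]^{1/2}\,\Kc[P_1\Psi_t]^{1/2}\le Cn ,
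\]
so that $\ip{P_1}_t\ge1-Cn\abs t$. As
$\mathbf 1_Q\ge P-\kb{\varphi_0}{\varphi_0}$, it follows from
\eqref{eq:pauli} that
\[
  \int_Q\norm{\Psi_t^y}^2\,\dd y=\ip{(\mathbf 1_Q)_1}_t
  \ge1-Cn\abs t-\frac1n .\qedhere
\]
\end{proof}

\subsection{Proof of the discontinuity theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: The modes.}
Put $c_j=W(z_j)$, $\delta=\abs{c_1-c_2}$ and $\eps=\delta/10$. Fix a normalized
$f\in C_c^\infty(B_1(0))$ and, for $j=1,2$, let
\[
  f_j(x)=r^{-d/2}f\bigl((x-y_0-z_j)/r\bigr),\qquad w_j^y=(W^y-c_j)f_j .
\]
For $y\in B_r(y_0)$ we have
$\norm{w_j^y}^2\le\norm f_\infty^2\,r^{-d}\int_{B_{2r}(z_j)}\abs{W-c_j}^2$. Fix
$r>0$ so small that this is at most $\eps^2$, that the balls of radius $r$
around $y_0$, $y_0+z_1$, $y_0+z_2$ are disjoint, and that the last two lie in
$\Omega$. Then $f_1,f_2\in C_c^\infty(\Omega)$ are orthonormal. Choose an open
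cube $Q\subset B_r(y_0)$. In view of \eqref{eq:Wy},
\begin{equation}\label{eq:w}
  \norm{w_j^y}\le\eps+C\,\mathbf 1_{Q^c}(y),\qquad y\in\R^d .
\end{equation}
Take $\Psi$ from Lemma~\ref{lem:cluster} with $\varphi_0=(f_1+f_2)/\sqrt2$. For
$j,k\in\{1,2\}$ set $T=\kb{f_j}{f_k}$ and
\[
  F_{jk}(t)=\ip{\Psi,\tau_t\bigl(a^*(f_j)a(f_k)\bigr)\Psi}=n\ip{T_1}_t .
\]
Then $\abs{F_{jk}}\le1$ and
$F_{jk}(0)=\sum_\ell\ip{\varphi_\ell,T\varphi_\ell}=\frac12$.

\medskip
\emph{Step 2: The differential equation.}
We compute $F_{jk}'$ from \eqref{eq:motion}. The interaction part of $\Kc$
contributes
\[
  2\ii n(n-1)\int\ip{\Psi_t^y,[W^y,T]_1\Psi_t^y}\,\dd y,
  \qquad
  [W^y,T]=(c_j-c_k)T+\kb{w_j^y}{f_k}-\kb{f_j}{w_k^y}.
\]
The first term of the commutator gives exactly
$2\ii(n-1)(c_j-c_k)F_{jk}(t)$. By \eqref{eq:pauli} for $\Psi_t^y$, followed by
\eqref{eq:w} and \eqref{eq:cluster}, the contribution of the other two is
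bounded in modulus by
\[
  2n\int\bigl(\norm{w_j^y}+\norm{w_k^y}\bigr)\norm{\Psi_t^y}^2\,\dd y
  \le4\eps n+Cn^2\abs t+C .
\]

The one-particle part of $\Kc$ contributes
\[
  \ii n\Bigl(L_k(h^{1/2}f_j)-\overline{L_j(h^{1/2}f_k)}\Bigr),
  \qquad
  L_k(u):=\ip{h_1^{1/2}\Psi_t,\bigl(\kb u{f_k}\bigr)_1\Psi_t}.
\]
The two vectors in this inner product have norms at most $Cn^{1/2}$ and
$n^{-1/2}\norm u$, by \eqref{eq:cluster} and \eqref{eq:pauli}. Thus
$\abs{L_k(u)}\le C\norm u$ for all $u\in\fh$. For $u$ in the dense subspace
$\Def(h^{1/2})$ we can move $h_1^{1/2}$ to the right, and \eqref{eq:pauli}
gives $\abs{L_k(u)}\le\norm{h^{1/2}u}/n$. Since $L_k$ is linear, the two bounds
show that $\sup_t\abs{L_k(u)}\to0$ as $n\to\infty$ for every fixed $u\in\fh$.
So this contribution is $o(n)$, uniformly in $t$.

Altogether,
\[
  \abs{F_{jk}'(t)-2\ii n(c_j-c_k)F_{jk}(t)}\le4\eps n+Cn^2\abs t+o(n).
\]
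Integrating the derivative of $e^{-2\ii n(c_j-c_k)t}F_{jk}(t)$, we obtain
\begin{equation}\label{eq:phase}
  \bigl|F_{jk}(t)-\tfrac12e^{2\ii n(c_j-c_k)t}\bigr|
  \le\bigl(4\eps+o(1)\bigr)nt+C(nt)^2,\qquad t\ge0 .
\end{equation}

\medskip
\emph{Step 3: Conclusion.}
The norm $\norm{\tau_t(A)-A}$ is even in $t$, and for every $n$ it is at least
$\abs{\ip A_t-\ip A_0}$. Fix $\theta>0$ and let $t\downarrow0$ with
$n=\lceil\theta/t\rceil$, so that $n\to\infty$ and $nt\to\theta$. For
$A=a^*(f_1)a(f_2)$ we have $\ip A_t=F_{12}(t)$, and \eqref{eq:phase} gives
\[
  \liminf_{t\downarrow0}\norm{\tau_t(A)-A}
  \ge\abs{\sin(\delta\theta)}-4\eps\theta-C\theta^2 .
\]
Likewise, $\ip{n_g}_t=\frac12(F_{11}+F_{22}-\ii F_{12}+\ii F_{21})(t)$ equals
$\frac12$ at $t=0$, and its main term in \eqref{eq:phase} is
$\frac12+\frac12\sin(2n(c_1-c_2)t)$. Hence
\[
  \liminf_{t\downarrow0}\norm{\tau_t(n_g)-n_g}
  \ge\tfrac12\abs{\sin(2\delta\theta)}-8\eps\theta-C\theta^2 .
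\]
Since $8\eps<\delta$ and $C$ does not depend on $\theta$, both right-hand sides
are positive for small $\theta$.

These two observables are gauge invariant, so the bounds also hold for the
original $U$ and $W$, without the added constants. For that dynamics, the
claim for $a^*(g)$ follows from
$\norm{\tau_t(n_g)-n_g}\le2\norm{\tau_t(a^*(g))-a^*(g)}$.
\end{proof}

\subsection{Non-invariance}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By Theorem~\ref{thm:main} there are $\kappa,t_0>0$ such that
\[
  \norm{\tau_t(A)-\tau_s(A)}=\norm{\tau_{t-s}(A)-A}\ge\kappa,
  \qquad 0<\abs{t-s}\le t_0 .
\]
A $\kappa$-separated subset of the separable space $\Af_{\CAR}$ is at most
countable. So each interval of length $t_0$ contains at most countably many
$t$ with $\tau_t(A)\in\Af_{\CAR}$. The last assertion follows by taking
$A=n_g\in\Af^0_{\CAR}\subset\Af_{\CAR}$.
\end{proof}

\end{document}
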